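\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\newtheorem{pro}{Proposition}[section]
\newtheorem{teo}[pro]{Theorem}
\newtheorem{lema}[pro]{Lemma}
\newtheorem{coro}[pro]{Corollary}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\dd}{\mathfrak d}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Rr}{\mathcal R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}

\begin{document}
\title{Deformations and holonomy of generalized Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
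\begin{abstract}
We determine all steady generalized Ricci solitons close to the Bismut flat structure of a compact Lie group. Balancing the cubic obstruction to deformation against the terms of higher order, we then construct compact simply connected solitons with generic holonomy and finite automorphism group, in infinitely many dimensions starting with $10$.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M^N,g)$ be a compact connected Riemannian manifold and let $H$ be a closed $3$-form. The pair $(g,H)$ determines the two Bismut connections $\nabla^{\pm}=\nabla\pm\frac12H$. It is a steady gradient \emph{generalized Ricci soliton}, or soliton for short, if
\begin{equation}\label{sol}
\Ric-\tfrac14H^2+\nabla^2f=0,\qquad d^*H+\nabla f\lrcorner H=0
\end{equation}
for some function $f$. Here $H^2(X,Y)=\sum_{i,j} H(X,e_i,e_j)H(Y,e_i,e_j)$. Solitons are the fixed points, up to diffeomorphism, of the generalized Ricci flow \cite{GS}. For $H=0$ they are the Ricci flat metrics. The principal compact examples with $H\neq0$ are
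\begin{itemize}
\item Lie groups $G$ with a bi-invariant metric $g_0$ and its Cartan form $H_0$, for which $\nabla^\pm$ are flat;
\item a family of cohomogeneity one on $S^3$ \cite{St} and, more generally, deformations of $(g_0,H_0)$ along a maximal torus \cite{HS};
\item homogeneous spaces \cite{PR,LW};
\item Hermitian examples, where $\nabla^+$ has unitary holonomy, see \cite{St,ABLS}.
\end{itemize}
We address two problems. The first is to describe the moduli space near $(g_0,H_0)$. The second is whether a compact soliton can have generic holonomy. This is the counterpart with torsion of the classical question for Ricci flat metrics in \cite{Be}.

Lee \cite{Le} showed that $(g_0,H_0)$ is linearly stable but has infinitesimal deformations. He also showed that on $S^3$ some of these integrate and others do not. As we recall below, the infinitesimal deformations are parametrised by $\End\g$. This space carries the invariant cubic polynomial
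\begin{equation}\label{cubic}
\mathbb P(C)=\sum_{a,b,c}([e_a,e_b],e_c)\,([Ce_a,Ce_b],Ce_c),
\end{equation}
where $\{e_a\}$ is an orthonormal basis of $\g$. We put $\mathbb K=\frac13\nabla\mathbb P$, and we call $C$ \emph{toral} if $(\ker C)^\perp$ and $\im C$ are both abelian. Our first result solves the local problem for every $G$.

\begin{teo}\label{main}
Let $G$ be a compact connected Lie group. There is a family of pairs $(g_C,H_C)$ through $(g_0,H_0)$, with $[H_C]=[H_0]$, indexed by the $C\in\End\g$ of operator norm $\|C\|<1$, such that:
\begin{itemize}
\item[(i)] $(g_C,H_C)$ is a soliton whenever $C$ is toral;
\item[(ii)] every soliton with $[H]=[H_0]$ which is sufficiently $C^5$-close to $(g_0,H_0)$ is diffeomorphic to some $(g_C,H_C)$ with $C$ small and toral;
\item[(iii)] an infinitesimal deformation $C$ is unobstructed to second order if and only if $\mathbb K(C)=0$, and it is tangent to a curve of solitons in the class $[H_0]$ if and only if it is toral;
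\item[(iv)] if $G$ is semisimple of rank $r$, then the nearby solitons in (ii) depend, up to diffeomorphism, on exactly $r^2$ parameters.
\end{itemize}
\end{teo}

The precise meaning of (iv) is given in Section \ref{proof}. The two conditions in (iii) differ for every non-abelian $G$ of rank at least two. Indeed, a map of rank two sending a non-abelian plane onto an abelian one lies in $\mathbb K^{-1}(0)$ and is not toral.

The method comes from the work of Nagy and Semmelmann \cite{NS} on nearly $G_2$ structures. One parametrises the structures algebraically and chooses a slice on which the linearised operator has an elementary Hodge theory. The obstruction can then be read off from an invariant cubic polynomial. In our setting the procedure can be completed to all orders. It yields an explicit function $\Theta$ on the unit ball of $\End\g$, with leading term $\frac23\mathbb P$, all of whose critical points are solitons.

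In directions where $\mathbb P$ is small but not zero, the higher order terms of $\Theta$ can cancel the obstruction at a finite distance from the origin. This solves the second problem.

\begin{teo}\label{main1}
Let $n=5$, or $n=4^k$ with $k\ge2$, and put $N=n(n-1)/2$. Then $\Spin(n)$ carries a soliton with $[H]=[H_0]$ for which both $\nabla^+$ and $\nabla^-$ have holonomy $\SO(N)$. The group of diffeomorphisms preserving $g$ and $H$ is finite.
\end{teo}

The examples are explicit. The one of dimension $10$ is built from the pentagon and the others from regular two-graphs. We know of no earlier compact soliton with these holonomy groups, and of no earlier simply connected one with $H\ne0$ and finite automorphism group. Nothing is claimed about the Ricci flat question, and we do not know whether generic holonomy can occur with $f$ constant.

Several ingredients originate in physics. The pairs $(g_C,H_C)$ are the $\lambda$-deformations of \cite{Sf,SS}. The fact that their Ricci tensor is algebraic in $C$ is a case of a theorem of \v Severa and Valach \cite{SV}, and we include a short proof. Part (i) of Theorem \ref{main} goes back to \cite{HS}. The toral condition is the marginality criterion of Chaudhuri and Schwartz \cite{CS} in conformal field theory. The main new point in Theorem \ref{main} is that the full system \eqref{sol} has no other solutions near $(g_0,H_0)$. For pluriclosed structures, deformations of Bismut flat metrics were recently studied by Barbaro \cite{Ba}. Graphs were used by Halpern and Obers \cite{HO} to solve a different equation on $\so(n)$.

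\section{Preliminaries}

\subsection{The weighted Ricci tensor}
Our conventions are
\[
g(\nabla^\pm_XY,Z)=g(\nabla_XY,Z)\pm\tfrac12H(X,Y,Z),\qquad \Ric^+(Y,X)=\tr(Z\mapsto R^+(Z,Y)X).
\]
Given $f$, put $\Rc(Y,X)=\Ric^+(Y,X)+(\nabla^+_Ydf)(X)$. Expanding $\nabla^+$ gives
\begin{equation}\label{Rc}
\Rc=\Ric-\tfrac14H^2+\nabla^2f-\tfrac12(d^*H+\nabla f\lrcorner H),
\end{equation}
so that \eqref{sol} reads $\Rc=0$. Divergences are always taken with respect to the measure $\mu=e^{-f}\mathrm{vol}_g$. We write $\nabla^\pm X$ for the endomorphism $Z\mapsto\nabla^\pm_ZX$.

\begin{lema}\label{ric}
For all vector fields $X,Y$ we have
\[
\Rc(Y,X)=\dv(\nabla^+_YX)-Y(\dv X)-\tr(\nabla^+X\circ\nabla^-Y).
\]
\end{lema}
\begin{proof}
Put $A=\nabla^+X$. Since $\nabla^+_YZ+[Z,Y]=\nabla^-_ZY$, we have
\[
R^+(Z,Y)X=\nabla^+_Z(\nabla^+_YX)-(\nabla^+_YA)Z-A(\nabla^-_ZY).
\]
The trace over $Z$ gives the formula for $f=0$. Changing the measure adds $Y(Xf)-(\nabla^+_YX)f$ to both sides.
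\end{proof}

For vector fields $Z_\pm$ put $Z=Z_++Z_-$ and $\xi=g(Z_+-Z_-,\cdot)$. Writing $\mathcal L_Zg$ and $d\xi$ in terms of $\nabla$, we find
\begin{equation}\label{lie}
(\mathcal L_Zg+Z\lrcorner H-d\xi)(X,Y)=2g(\nabla^+_YZ_+,X)+2g(\nabla^-_XZ_-,Y).
\end{equation}
This leads to a version of Bochner's theorem.

\begin{pro}\label{boch}
Let $(g,H)$ be a soliton on a compact manifold with $b_2(M)=0$. Every vector field $Z$ preserving $g$ and $H$ is the sum of a $\nabla^+$-parallel and a $\nabla^-$-parallel field.
\end{pro}
\begin{proof}
By \eqref{sol} the Hessian of $Z(f)$ vanishes, so $Z(f)$ is constant. It is zero at a maximum of $f$, hence $Z(f)=0$ and $\dv Z=0$. The form $Z\lrcorner H$ is closed, so it equals $d\xi$ for some $\xi$. After adding an exact form to $\xi$ we may assume $\dv\xi^\sharp=0$.

The fields $Z_\pm=\frac12(Z\pm\xi^\sharp)$ are then divergence free, and $\nabla^-Z_-=-(\nabla^+Z_+)^*$ by \eqref{lie}. Integrating Lemma \ref{ric} with $X=Z_+$ and $Y=Z_-$ gives $\int_M|\nabla^+Z_+|^2\mu=0$.
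\end{proof}

\subsection{Linear algebra}\label{alg}
Let $\g$ be a compact Lie algebra with invariant inner product $(\cdot,\cdot)$, and put $\omega(x,y,z)=([x,y],z)$. Equip $\dd=\g\oplus\g$ with the split form
\[
\la x\oplus y,x'\oplus y'\ra=(x,x')-(y,y')
\]
and with the $3$-form $F=\la[\cdot,\cdot],\cdot\ra$. The maximal positive subspaces of $\dd$ are the graphs $V_C=\{x\oplus Cx\}$ with $\|C\|<1$. Choose orthonormal bases $\{U_a\}$ of $V_C$ and $\{W_b\}$ of $V_C^\perp$, so that $\la W_b,W_b\ra=-1$. Define
\begin{align}
\Theta(C)&=\tfrac16\sum F(U_a,U_b,U_c)^2-\tfrac12\sum F(U_a,U_b,W_c)^2,\notag\\
\Rr_{ab}&=-\sum_{c,d}F(U_a,U_c,W_d)\,F(W_b,U_c,W_d).\label{Rab}
\end{align}
The function $\Theta$ is independent of the bases and is real analytic.

A tangent vector at $V_C$ is a matrix $D$, acting by $\dot U_a=\sum_bD_{ab}W_b$ and $\dot W_b=\sum_aD_{ab}U_a$. When $\Theta$ is differentiated, the terms containing $F(U_a,U_c,U_e)F(W_b,U_c,U_e)$ cancel. What remains is
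\begin{equation}\label{grad}
d\Theta(D)=2\sum_{a,b}D_{ab}\Rr_{ab}.
\end{equation}

By the singular value decomposition there are orthonormal bases $\{x_a\}$, $\{y_a\}$ of $\g$ and real numbers $t_a$ with $Cx_a=\tanh(t_a)y_a$. We allow $t_a<0$, and we abbreviate
\[
\ch_a=\cosh t_a,\quad \sh_a=\sinh t_a,\quad K_a=\cosh2t_a,\quad S_a=\sinh2t_a,\quad z_a=K_a-1 .
\]
Take $U_a=\ch_ax_a\oplus\sh_ay_a$ and $W_a=\sh_ax_a\oplus\ch_ay_a$. If $\omega_{abc}$ and $\omega'_{abc}$ are the components of $\omega$ in the two bases, then
\begin{equation}\label{FF}
\begin{split}
F(U_a,U_c,W_d)&=\ch_a\ch_c\sh_d\,\omega_{acd}-\sh_a\sh_c\ch_d\,\omega'_{acd},\\
F(W_b,U_c,W_d)&=\sh_b\ch_c\sh_d\,\omega_{bcd}-\ch_b\sh_c\ch_d\,\omega'_{bcd}.
\end{split}
\end{equation}

\begin{lema}\label{theta}
We have
\begin{equation}\label{Raa}
\Rr_{aa}=\tfrac18\sum_{c,d}\Big(2K_aS_cS_d\,\omega_{acd}\omega'_{acd}-S_a(K_cK_d-1)(\omega_{acd}^2+\omega'^2_{acd})\Big).
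\end{equation}
Moreover $\Theta(C)=\Theta(0)+\frac1{24}(P-Q)$, where
\[
P=2\sum S_aS_bS_c\,\omega_{abc}\omega'_{abc},\qquad
Q=\sum(z_az_b+z_bz_c+z_cz_a+z_az_bz_c)(\omega_{abc}^2+\omega'^2_{abc}).
\]
In particular $\Theta(C)=\Theta(0)+\frac23\mathbb P(C)+O(|C|^4)$.
\end{lema}
\begin{proof}
Insert \eqref{FF} into \eqref{Rab} and symmetrise in $c,d$, using $\ch_c^2\sh_d^2+\sh_c^2\ch_d^2=\frac12(K_cK_d-1)$. This gives \eqref{Raa}. Now keep the bases $\{x_a\}$, $\{y_a\}$ fixed. By \eqref{grad} we have $\partial\Theta/\partial t_a=2\Rr_{aa}$, and by \eqref{Raa} this equals $\frac1{24}\partial(P-Q)/\partial t_a$.
\end{proof}

\begin{pro}\label{crit}
Every toral $C$ with $\|C\|<1$ is a critical point of $\Theta$. Every critical point sufficiently close to $0$ is toral.
\end{pro}
\begin{proof}
The map $C$ is toral exactly when $\omega_{abc}=\omega'_{abc}=0$ whenever $t_at_b\neq0$. Equivalently, $Q=0$. In that case the first line of \eqref{FF} vanishes unless $t_c=0$, and the second vanishes unless $t_c\ne0$. Thus $\Rr=0$.

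Conversely, the \L ojasiewicz inequality \cite{Lo} gives $\vartheta\in(0,1)$ and $c>0$ such that $|\Theta-\Theta(0)|^\vartheta\le c|\nabla\Theta|$ near $0$. A critical point close to $0$ therefore satisfies $P=Q$. We may also assume that $K_a\le\frac32$ for all $a$. Replace every $S_a$ by $\rho S_a$ and differentiate at $\rho=1$. Then
\[
\dot P=3P,\qquad \dot z_a=(1+K_a^{-1})z_a\ge\tfrac53z_a .
\]
Hence $\dot Q\ge\frac{10}3Q$. At a critical point $\dot P=\dot Q$, so $3Q\ge\frac{10}3Q$. As $Q\ge0$, this forces $Q=0$.
\end{proof}

\section{Deformation theory}

\subsection{Parametrisation of pairs}\label{par}
We use the following standard facts, for which see \cite{GS}. The bundle $E=TM\oplus T^*M$ carries the projection $\pi$ onto $TM$, the pairing $\la X+\xi,Y+\eta\ra=\frac12(\xi(Y)+\eta(X))$, and the bracket
\[
[X+\xi,Y+\eta]=[X,Y]+\mathcal L_X\eta-Y\lrcorner d\xi+H_0(X,Y,\cdot).
\]
The map $\pi$ preserves brackets. For sections $s,s',s''$ and a function $u$,
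\begin{equation}\label{rules}
\begin{gathered}
{}[s,us']=u[s,s']+\pi(s)(u)s',\qquad [s,s']+[s',s]=2d\la s,s'\ra,\\
\pi(s)\la s',s''\ra=\la[s,s'],s''\ra+\la s',[s,s'']\ra .
\end{gathered}
\end{equation}
For a metric $g$ and a $2$-form $B$ put $X^\pm=X+X\lrcorner B\pm g(X,\cdot)$. The vectors $X^+$ form a maximal positive subbundle $V\subset E$, and the vectors $X^-$ form $V^\perp$. Every maximal positive subbundle arises in this way from a unique pair $(g,B)$. We have $\la X^\pm,Y^\pm\ra=\pm g(X,Y)$, and the Bismut connections of $(g,H_0+dB)$ are given by
\begin{equation}\label{bis}
g(\nabla^+_YX,Z)=\la[Y^-,X^+],Z^+\ra,\qquad g(\nabla^-_XY,Z)=-\la[X^+,Y^-],Z^-\ra.
\end{equation}

Now let $M=G$. For $x\in\g$ consider the vector fields $x^L(p)=p\,x$ and $x^R(p)=-x\,p$. Both assignments are Lie algebra homomorphisms. We take $H_0(x^L,y^L,z^L)=-\omega(x,y,z)$, so that $\nabla^+x^L=0$ and $\nabla^-y^R=0$ for the pair $(g_0,H_0)$. Using $(g,B)=(g_0,0)$, define an isometric trivialisation $G\times\dd\cong E$ by
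\[
x\oplus y\mapsto (x^L)^++(y^R)^- .
\]
On constant sections, $\la[\cdot,\cdot],\cdot\ra$ is totally skew by \eqref{rules}, and its mixed components vanish by \eqref{bis}. Applying $\pi$ then shows that the bracket of constant sections is the Lie bracket of $\dd$.

It follows that \emph{the pairs $(g,B)$ on $G$ correspond bijectively to the maps $C:G\to\End\g$ with $\|C\|<1$}. If $U_a,W_b$ are orthonormal frames of $V_C$ and $V_C^\perp$, then $X_a=\pi(U_a)$ and $Y_b=\pi(W_b)$ are two $g$-orthonormal frames of $TG$. A variation $\gamma=\dot g+\dot B$ changes $X^+$ by the $1$-form $\gamma(X,\cdot)$. It therefore corresponds to the tangent vector
\begin{equation}\label{dict}
D_{ab}=-\tfrac12\gamma(X_a,Y_b).
\end{equation}

For constant $C$ we write $(g_C,B_C)$ for the corresponding pair and put $H_C=H_0+dB_C$. We define $f_C$ by requiring that $\mu$ be the Haar measure $\mu_0=\mathrm{vol}_{g_0}$.

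\begin{pro}\label{const}
For constant $C$ and constant frames we have $\Rc(Y_b,X_a)=\Rr_{ab}$. In particular, every critical point of $\Theta$ defines a soliton.
\end{pro}
\begin{proof}
By \eqref{bis},
\begin{equation}\label{conn}
\nabla^+_{Y_b}X_a=\sum_cF(W_b,U_a,U_c)X_c,\qquad \nabla^-_{X_c}Y_b=-\sum_dF(U_c,W_b,W_d)Y_d .
\end{equation}
The coefficients are constant, and the fields $X_a$ preserve $\mu_0$. So only the last term in Lemma \ref{ric} survives. It equals $\sum_{c,d}F(U_c,W_b,W_d)F(W_d,U_a,U_c)=\Rr_{ab}$.
\end{proof}

\subsection{The linearised operator}
Fix an orthonormal basis $\{e_a\}$ of $\g$ and write
\[
L_a=e_a^L,\qquad R_b=e_b^R,\qquad C_{ab}=(Ce_a,e_b).
\]
Each $L_a$ commutes with each $R_b$. The Laplacian $\square=\sum L_a^2=\sum R_b^2$ commutes with all of these fields. Its Green operator is denoted by $\square^{-1}$. A map $C:G\to\End\g$ has two divergences,
\[
p_b=\sum_aL_aC_{ab},\qquad q_a=\sum_bR_bC_{ab}.
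\]
The \emph{slice} is the linear space of maps with $p=q=0$. It contains all constant maps.

Write $\mu=e^{-\sigma}\mu_0$ and put $\Phi(C,\sigma)_{ab}=\Rc(Y_b,X_a)$. Here we use the frames
\[
U_a=(1\oplus C)(1-C^*C)^{-1/2}e_a,\qquad W_b=(C^*\oplus1)(1-CC^*)^{-1/2}e_b .
\]
Let $\Cc^k$ denote the H\"older space $C^{k,1/2}$. The operator $\Phi$ has order two, so it is a smooth map from a neighbourhood of $0$ in $\Cc^2$ to $\Cc^0$.

\begin{lema}\label{lin}
The derivative of $\Phi$ at the origin is
\[
\Phi'(C,\sigma)_{ab}=\square C_{ab}-L_ap_b-R_bq_a+L_aR_b\sigma .
\]
In particular it always has mean zero. If $C$ lies in the slice and both $C$ and $\sigma$ have mean zero, then
\begin{equation}\label{est}
\|C\|_{\Cc^2}+\|\sigma\|_{\Cc^2}\le c\,\|\Phi'(C,\sigma)\|_{\Cc^0},
\end{equation}
with $c$ depending only on $(G,g_0)$.
\end{lema}
\begin{proof}
Put $u_a=e_a\oplus0$ and $v_b=0\oplus e_b$, and let $\omega_{abc}$ refer to the basis $\{e_a\}$. To first order,
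\[
U_a=u_a+\sum_dC_{ad}v_d,\qquad W_b=v_b+\sum_eC_{eb}u_e .
\]
By \eqref{rules}, the first order part of $g(\nabla^+_{Y_b}X_a,X_c)=\la[W_b,U_a],U_c\ra$ is
\[
\sum_e\omega_{eac}C_{eb}-L_aC_{cb}+L_cC_{ab}.
\]
Apply $L_c$ and sum over $c$. Since $[L_c,L_a]=\sum_e\omega_{cae}L_e$, the terms containing $\omega$ cancel. Thus $\dv(\nabla^+_{Y_b}X_a)$ linearises to $\square C_{ab}-L_ap_b$. Next, $\dv X_a$ linearises to $q_a-L_a\sigma$. The last term in Lemma \ref{ric} is of second order. This proves the formula.

On the slice, $h=\Phi'(C,\sigma)$ satisfies $\sum L_aR_bh_{ab}=\square^2\sigma$. The operator $\square^{-1}L_aR_b$ is pseudodifferential of order zero, hence bounded on $\Cc^0$. Schauder estimates therefore bound $\sigma$ in terms of $h$. The equation $\square C_{ab}=h_{ab}-L_aR_b\sigma$ then bounds $C$.
\end{proof}

\subsection{The slice}
Let $s=Z+\xi$ be a small section of $E$. Put $\varphi_\tau=\exp(\tau Z)$, using the exponential map of $g_0$, and
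\[
B_Z(v,w)=\int_0^1H_0(\partial_\tau\varphi_\tau,d\varphi_\tau v,d\varphi_\tau w)\,d\tau .
\]
Then $dB_Z=\varphi_1^*H_0-H_0$. Hence the pair
\[
s\cdot(g,B)=(\varphi_1^*g,\ \varphi_1^*B+B_Z-d\xi)
\]
has $3$-form $\varphi_1^*(H_0+dB)$. Write $s=\sum\alpha_au_a+\sum\beta_bv_b$. By \eqref{lie} and \eqref{dict}, the derivative of $s\mapsto s\cdot(g_0,0)$ at $0$ is $-T$, where
\[
(Ts)_{ab}=R_b\alpha_a+L_a\beta_b .
\]

\begin{lema}\label{slice}
For $(g,B)$ close to $(g_0,0)$ in $\Cc^4$ there is a small $s\in\Cc^3$ such that $s\cdot(g,B)$ lies in the slice. The resulting element of $\Cc^2$ is a $C^1$ function of $(g,B)$, and it vanishes at $(g_0,0)$.
\end{lema}
\begin{proof}
Given $C$, put $w=\sum L_aR_bC_{ab}$ and define $\mathcal GC=(\alpha,\beta)$ by
\[
\alpha_a=\square^{-1}(q_a-\tfrac12L_a\square^{-1}w),\qquad \beta_b=\square^{-1}(p_b-\tfrac12R_b\square^{-1}w).
\]
The operator $\mathcal G:\Cc^2\to\Cc^3$ is bounded, and $\sum L_a\alpha_a=\sum R_b\beta_b=\frac12\square^{-1}w$. It follows that $T\mathcal GC$ has the same divergences as $C$. Thus $\ker\mathcal G$ is the slice, and $\mathcal GT\mathcal G=\mathcal G$. In particular $\mathcal GT$ is a bounded projection onto $\im\mathcal G$, which is therefore closed.

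The map $(s,g,B)\mapsto s\cdot(g,B)$ is of class $C^1$ from $\Cc^3\times\Cc^4$ to $\Cc^2$. Consider the equation $\mathcal G(s\cdot(g,B))=0$ for $s\in\im\mathcal G$. At the base point its derivative in $s$ is minus the identity. The implicit function theorem now gives the claim.
\end{proof}

At the linear level, subtracting $T\mathcal GC$ moves any $C$ into the slice. The image of $T$ has mean zero. By Lemma \ref{lin}, taking the mean of $C$ therefore identifies $\ker\Phi'$, modulo infinitesimal gauge transformations and constant $\sigma$, with $\End\g$. This is the parametrisation of infinitesimal deformations used in the Introduction.

\section{Proof of Theorem \ref{main}}\label{proof}

The main step is that the constant maps account for all nearby solitons.

\begin{pro}\label{red}
Every soliton with $[H]=[H_0]$ which is sufficiently $C^5$-close to $(g_0,H_0)$ is diffeomorphic to $(g_C,H_C)$, where $C$ is a small critical point of $\Theta$.
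\end{pro}
\begin{proof}
By Hodge theory $H=H_0+dB$ with $B$ small in $\Cc^4$. The Hessian $\nabla^2f=\frac14H^2-\Ric$ is small in $C^3$, so $f$ is close to a constant in $\Cc^3$. After applying Lemma \ref{slice} and adding a constant to $f$, we obtain a solution of $\Phi(C,\sigma)=0$ which is small in $\Cc^2$. Here $C$ lies in the slice and $\sigma$ has mean zero.

Split $C=C_0+C_1$, where $C_0$ is constant and $C_1$ has mean zero. Then
\[
0=\Phi(C_0,0)+\Phi'(C_1,\sigma)+\mathcal E,\qquad \|\mathcal E\|_{\Cc^0}\le\delta\,(\|C_1\|_{\Cc^2}+\|\sigma\|_{\Cc^2}).
\]
The number $\delta$ can be made as small as we like by shrinking the neighbourhood. The first term is constant by Proposition \ref{const}, and the second has mean zero. Subtracting means and using \eqref{est}, we get $C_1=0$ and $\sigma=0$.

Hence $\Phi(C_0,0)=0$, and $C_0$ is critical by \eqref{grad}. The diffeomorphism we used is an isometry between smooth metrics, so it is smooth.
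\end{proof}

Parts (i) and (ii) now follow from Propositions \ref{crit}, \ref{const} and \ref{red}.

\medskip

We turn to (iii). A constant $C$ is called \emph{unobstructed to second order} if there are $C_2$ and $\sigma_2$ with $\Phi(\varepsilon C+\varepsilon^2C_2,\varepsilon^2\sigma_2)=O(\varepsilon^3)$. By \eqref{grad} and Lemma \ref{theta},
\[
\Phi(\varepsilon C,0)=\varepsilon^2\mathbb K(C)+O(\varepsilon^3).
\]
The condition is therefore $\Phi'(C_2,\sigma_2)=-\mathbb K(C)$. The left side has mean zero and the right side is constant, so it can be met exactly when $\mathbb K(C)=0$.

If $C$ is toral, then $\varepsilon C$ is a curve of solitons. Conversely, Lemma \ref{slice} and the proof of Proposition \ref{red} turn any smooth curve of solitons through $(g_0,H_0)$, in the class $[H_0]$, into a $C^1$ curve of toral elements. This changes the initial velocity only by an element of $\im T$. The toral elements form a closed cone, so the velocity is toral.

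\medskip

For (iv), fix a Cartan subalgebra $\mathfrak t$ and extend the elements of $\End\mathfrak t$ by zero on $\mathfrak t^\perp$. Translations of $G$ act on constant maps by $C\mapsto\mathrm{Ad}_kC\,\mathrm{Ad}_{k'}^{-1}$. They move every toral $C$ into $\End\mathfrak t$, which has dimension $r^2$. We claim that each diffeomorphism class of solitons contains only finitely many $C\in\End\mathfrak t$ with $\|C\|\le\frac12$. This is the meaning of (iv).

By \eqref{sol}, a soliton determines $f$ up to a constant. So it determines the spectrum of the weighted Laplacian $\dv\circ\nabla$. For $C\in\End\mathfrak t$, choose $x_a,y_a\in\mathfrak t$ for $a\le r$. The weighted Laplacian is then
\[
\sum_aX_a^2=\square+\sum_{a\le r}\Big(\sh_a^2\,(x_a^L)^2+\sh_a^2\,(y_a^R)^2+S_a\,x_a^Ly_a^R\Big).
\]
Let $\alpha,\beta$ be roots. Then $\pm\alpha$ and $\pm\beta$ are weights of a single irreducible representation, namely a simple ideal of $\g^{\mathbb C}$ or the tensor product of two such ideals. Its matrix coefficients of weights $(\alpha,\beta)$ and $(\alpha,-\beta)$ are eigenfunctions. Up to sign, the two eigenvalues differ by
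\[
2\sum_{a\le r}S_a\,\alpha(x_a)\beta(y_a).
\]
For $\|C\|\le\frac12$ these eigenvalues are uniformly bounded. Within one diffeomorphism class they can thus take only finitely many values. Since the roots span $\mathfrak t^*$, the differences determine the map $x_a\mapsto S_ay_a$, and hence $C$. This completes the proof of Theorem \ref{main}.

\medskip

Although $(g_0,H_0)$ is linearly stable, the cubic term makes it unstable under the generalized Ricci flow
\[
\partial_\tau g=-2\Ric+\tfrac12H^2,\qquad \partial_\tau H=-dd^*H .
\]
The trajectory used below is the renormalisation group flow of the isotropic $\lambda$-model, see \cite{SS}.

\begin{coro}
If $G$ is not abelian, there are pairs arbitrarily close to $(g_0,H_0)$, with $[H]=[H_0]$, whose flow becomes singular in finite time.
\end{coro}
\begin{proof}
By \eqref{Rc}, the equation $(\dot g+\dot B)(X,Y)=-2\Rc(Y,X)$ is the flow modified by the diffeomorphisms generated by $-\nabla f$. On constant maps it reads $D=\Rr$, by \eqref{dict} and Proposition \ref{const}.

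Let $C$ be $\tanh t$ times the projection onto a simple ideal. On this ideal $\sum_{c,d}\omega_{acd}\omega_{bcd}=\kappa\delta_{ab}$ with $\kappa>0$. By \eqref{FF} and \eqref{Raa} the flow preserves the form of $C$ and reduces to
\[
\dot t=\tfrac\kappa4e^{-2t}\sinh^22t .
\]
Every solution with $t>0$ blows up in finite time. Let $u$ be the character of the adjoint action on the ideal. Then $x^Ru=-x^Lu$, so $|du|_{g_C}=e^{-t}|du|_{g_0}$. Hence the diameter tends to infinity.
\end{proof}

\section{The groups $\Spin(n)$}

Let $G=\Spin(n)$ with $n\ge5$. We normalise $g_0$ so that the elementary skew matrices $E_{ij}$, $i<j$, are orthonormal. They are indexed by the edges of the complete graph on $n$ vertices. Since $[E_{ij},E_{jk}]=E_{ik}$, we have $\omega_{abc}=\pm1$ if the edges $a,b,c$ form a triangle, and $\omega_{abc}=0$ otherwise.

We consider the diagonal maps
\[
CE_a=\tau_aE_a,\qquad\tau_a=\tanh t_a ,
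\]
and take $x_a=y_a=E_a$ in Section \ref{alg}. Two sides of a triangle determine the third, so $\Rr_{ab}=0$ for $a\ne b$. Thus $C$ defines a soliton as soon as it is critical among diagonal maps. By Lemma \ref{theta},
\begin{equation}\label{tri}
\Theta(C)=\Theta(0)-\tfrac12\sum_{\{a,b,c\}}\big(K_aK_bK_c-S_aS_bS_c-K_a-K_b-K_c+2\big),
\end{equation}
where the sum runs over all triangles.

\subsection{Computation of the critical points}\label{ex}

\emph{The pentagon.} Let $n=5$ and label the vertices by $\mathbb Z_5$. Put $t_{ij}=t_1$ if $i-j=\pm1$, and $t_{ij}=t_2$ otherwise. By cyclic symmetry it is enough to find a critical point in the two variables $x=e^{2t_1}$ and $y=e^{2t_2}$.

There are five triangles of type $(1,1,2)$ and five of type $(1,2,2)$. With $x_a$ now denoting $e^{2t_a}$, we have
\[
4(K_aK_bK_c-S_aS_bS_c)=\frac{x_ax_b}{x_c}+\frac{x_bx_c}{x_a}+\frac{x_cx_a}{x_b}+\frac1{x_ax_bx_c}.
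\]
Up to an additive constant, $-\frac85\Theta$ is therefore equal to
\[
\frac{x^2}y+\frac{y^2}x+\frac1{x^2y}+\frac1{xy^2}-4(x+y)-\frac6x-\frac6y=\frac{u^3}v-7u-\frac{6u}v+\frac u{v^2},
\]
where $u=x+y$ and $v=xy$. Both partial derivatives in $u,v$ vanish at $u=4/\sqrt5$, $v=5/7$. We obtain a soliton with
\[
e^{2t_1}=\frac2{\sqrt5}+\sqrt{\frac3{35}},\qquad e^{2t_2}=\frac2{\sqrt5}-\sqrt{\frac3{35}} .
\]
For later use we note that
\begin{equation}\label{num}
0.085<\tau_1<0.086,\qquad -0.249<\tau_2<-0.248 .
\end{equation}

\medskip

\emph{Regular two-graphs.} Let $\epsilon=(\epsilon_{ij})$ be a symmetric $n\times n$ matrix with zero diagonal and all other entries $\pm1$. Assume that
\begin{equation}\label{seidel}
\epsilon^2=(n-1)I+m\,\epsilon,\qquad 0<m<n-2 .
\end{equation}
Such an $\epsilon$ is the Seidel matrix of a regular two-graph \cite{Se}. For $n=4^k$ with $k\ge2$, an example with $m=2$ is
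\[
\epsilon=I-(2I_4-J_4)^{\otimes k},
\]
where $J_4$ is the $4\times4$ matrix of ones. Indeed, $2I_4-J_4$ has unit diagonal and square $4I_4$.

Put $\epsilon_{ijk}=\epsilon_{ij}\epsilon_{jk}\epsilon_{ki}$. Condition \eqref{seidel} says that $\sum_{j\neq i,k}\epsilon_{ijk}=m$ for each edge $\{i,k\}$. For $t_a=\epsilon_at$, formula \eqref{Raa} becomes
\[
\Rr_{aa}=\tfrac12\epsilon_a\sinh^22t\,\big(m\cosh2t-(n-2)\sinh2t\big).
\]
The first term comes from the cubic obstruction, and the second from the terms of higher order. They cancel when $\tanh2t=m/(n-2)$, and this gives a soliton.

\subsection{Computation of the holonomy}
Identify $TG$ with $G\times\g$ by $X_a\leftrightarrow E_a$. By \eqref{conn}, $\nabla^+_{Y_b}$ acts on constant sections by a constant skew matrix $A_b$. If $a,b,c$ form a triangle, then
\begin{equation}\label{A}
A_bE_a=\ch_a\ch_b\ch_c\,(\tau_b-\tau_a\tau_c)\,[E_b,E_a].
\end{equation}
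In all other cases $A_bE_a=0$. Again by \eqref{conn}, the same matrices describe $\nabla^-_{X_b}$ in the frame $\{Y_a\}$. So everything we prove about $\nabla^+$ applies equally to $\nabla^-$.

Let $\h\subset\so(\g)=\Lambda^2\g$ be the Lie algebra of those constant matrices which belong to the holonomy algebra of $\nabla^+$ at every point. The holonomy algebras form a parallel subbundle of $\End TG$, so $[A_b,\h]\subset\h$.

\begin{lema}\label{gen}
Assume that $\tau_b\neq\tau_a\tau_c$ for every ordered triangle $(a,b,c)$. If $\h$ contains $E_a\wedge E_{a'}$ and $E_a\wedge E_{a''}$ for three distinct edges $a,a',a''$, then $\h=\so(\g)$.
\end{lema}
\begin{proof}
For a set $I$ of edges, let $\g_I$ be the span of the corresponding basis vectors. The two given elements generate $\so(\g_I)$ with $|I|=3$. Choose a maximal $I$ with $|I|\ge3$ and $\so(\g_I)\subset\h$.

Suppose that $I$ omits an edge. Then some $a\in I$ shares a vertex with some $c\notin I$. Let $b$ be the third side of their triangle, so that $A_bE_a=\lambda E_c$ with $\lambda\ne0$. Pick distinct $a',a''\in I\setminus\{a\}$. Modulo $\so(\g_I)$, the element $[A_b,E_a\wedge E_{a'}]$ of $\h$ equals
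\[
\lambda E_c\wedge E_{a'}+E_a\wedge v,\qquad v\perp\g_I .
\]
Taking the bracket with $E_{a'}\wedge E_{a''}$ shows that $E_c\wedge E_{a''}\in\h$. This contradicts the maximality of $I$.
\end{proof}

Suitable elements of $\h$ come from the curvature. Let $i,j,k,l$ be distinct. Then $[W_{ij},W_{kl}]=0$, and so $[Y_{ij},Y_{kl}]=0$. Consequently
\[
R^+(Y_{ij},Y_{kl})=[A_{ij},A_{kl}]\in\h .
\]
The operators $\mathrm{ad}\,E_{ij}$ and $\mathrm{ad}\,E_{kl}$ commute. Their product kills every basis vector except $E_{ik},E_{il},E_{jk},E_{jl}$. It exchanges, up to sign, $E_{ik}$ with $E_{jl}$ and $E_{il}$ with $E_{jk}$. Comparing the coefficients in \eqref{A}, we find
\begin{equation}\label{curv}
[A_{ij},A_{kl}]=\rho\,E_{ik}\wedge E_{jl}+\rho'\,E_{il}\wedge E_{jk}.
\end{equation}
Here $\rho$ and $\rho'$ are non-zero multiples of $\rho_{ijkl}$ and $\rho_{ijlk}$ respectively, where
\[
\rho_{ijkl}=\ch_{il}^2(\tau_{kl}-\tau_{ik}\tau_{il})(\tau_{ij}-\tau_{il}\tau_{jl})-\ch_{jk}^2(\tau_{ij}-\tau_{ik}\tau_{jk})(\tau_{kl}-\tau_{jk}\tau_{jl}).
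\]

\begin{pro}\label{hol}
For each soliton of Section \ref{ex} we have $\h=\so(\g)$.
\end{pro}
\begin{proof}
For the pentagon, \eqref{num} gives $0.022<\tau_1-\tau_2^2<0.025$. The numbers $\tau_2-\tau_1^2$, $\tau_1(1-\tau_2)$ and $\tau_2(1-\tau_1)$ are also non-zero. So the first hypothesis of Lemma \ref{gen} holds. Substitution gives $\rho_{1243}=0$ and
\[
\rho_{1234}=\ch_2^2(\tau_1-\tau_2^2)^2-\ch_1^2\tau_1^2(1-\tau_2)^2<0.001-0.007<0 .
\]
By \eqref{curv}, $\h$ contains $E_{13}\wedge E_{24}$. By cyclic symmetry it also contains $E_{24}\wedge E_{35}$. Thus Lemma \ref{gen} applies.

For a two-graph we have $\tau_a=\epsilon_a\tau$ with $0<\tau<1$, so the first hypothesis is clear. Up to a common non-zero factor,
\begin{align*}
\rho_{ijkl}&=(1-\tau\epsilon_{ikl})(1-\tau\epsilon_{ijl})-(1-\tau\epsilon_{ijk})(1-\tau\epsilon_{jkl}),\\
\rho_{ijlk}&=(1-\tau\epsilon_{ikl})(1-\tau\epsilon_{ijk})-(1-\tau\epsilon_{ijl})(1-\tau\epsilon_{jkl}).
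\end{align*}
Fix an edge $\{i,k\}$. Since $|m|<n-2$, there are vertices $j,l$ with $\epsilon_{ijk}=1$ and $\epsilon_{ikl}=-1$. As $n\ge5$, there are at least two such pairs $(j,l)$.

The product of the signs of the four triangles in $\{i,j,k,l\}$ is $1$. After exchanging the names $i$ and $k$ if necessary, we therefore have $\epsilon_{jkl}=1$ and $\epsilon_{ijl}=-1$. The two expressions above then equal $4\tau$ and $0$. Hence $E_{ik}\wedge E_{jl}\in\h$ for at least two edges $\{j,l\}$, and Lemma \ref{gen} applies again.
\end{proof}

Both Bismut connections thus have holonomy $\SO(N)$. In particular neither has a non-zero parallel vector field. Since $b_2(\Spin(n))=0$, Proposition \ref{boch} shows that no non-zero vector field preserves $(g,H)$. The automorphism group of $(g,H)$ is closed in the isometry group of $g$. It is therefore a compact Lie group of dimension zero, hence finite. This proves Theorem \ref{main1}, and the same conclusion holds for every $n\ge5$ admitting a solution of \eqref{seidel}.

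\end{document}
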